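\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Counting the realizations of a surface as a ball quotient compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Di Cerbo and Stover proved that a single smooth projective surface can be the toroidal compactification of arbitrarily many ball quotients, with a count that is logarithmic in the Euler number. For every $n$ we give a surface of Euler number $n$ that compactifies at least $n^3/36$ distinct neat ball quotients. We determine the number asymptotically, and prove that for large $n$ this surface is the unique extremal one among those birational to an abelian or bielliptic surface. On an arbitrary surface, the existence of $N$ boundary divisors forces $c_1^2 \le \frac{3N}{2N-1}c_2$, which is sharp for $N=2$ and $N=5$. Only finitely many arithmetic commensurability classes take part in a multiple realization, and there are no multiple realizations in higher dimensions.
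\end{abstract}

\section{Introduction}\label{sec:Intro}

Consider a neat nonuniform lattice $\Gam \subset \PU(2,1)$ acting on the unit ball $\B^2$. Attaching an elliptic curve to each cusp of $Y=\B^2/\Gam$ produces a smooth projective surface $X$, the \emph{toroidal compactification} of $Y$ \cite{AMRT, Mok}. Although $Y$ determines $X$, the converse fails. Write $\nu(X)$ for the number of isomorphism classes of ball quotients with smooth toroidal compactification $X$. All these quotients have Euler number $c_2(X)$, hence the same volume, so $\nu(X)$ is finite by Wang's theorem \cite{Wang}.

This paper asks how large $\nu(X)$ can be. Infinite families of ball quotients with birational compactifications go back to Hirzebruch \cite{Hirzebruch} (see also \cite{Holzapfel, Kasparian}), and Roulleau found five different open subsets of one surface that are ball quotients \cite{Roulleau}. Di Cerbo and Stover proved that $\nu$ is unbounded \cite{DS16}. They construct a surface of Euler number $3^m$ with $m$ realizations, distinguished by their numbers of cusps. We know of no earlier improvement on this logarithmic bound. Our first result is a cubic bound, valid for every Euler number.

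Let $\rho=e^{2\pi i/3}$, and let $X_n$ be the blowup of
\[
\C/(\Z+n\rho\Z)\ \times\ \C/\Z[\rho]
\]
at the $n$ points $(j\rho,0)$, $0\le j<n$. Thus $c_2(X_n)=n$. With $\chi$ the nontrivial Dirichlet character modulo $3$, put
\[
\Theta(n)=n^3\prod_{p\mid n}\Big(1+\frac1p\Big)\Big(1-\frac{\chi(p)}{p^2}\Big)\ \ge\ n^3 .
\]

\begin{thm}\label{thm:Lower}
For every $n\ge1$, the surface $X_n$ is the smooth toroidal compactification of at least $\Theta(n)/36$ pairwise nonisomorphic quotients of $\B^2$ by neat lattices.
\end{thm}

The surfaces $X_n$ appear in \cite{Kasparian}, where they serve to realize every admissible volume. The idea of moving a covering of Hirzebruch's example by a linear automorphism is due to Di Cerbo and Stover \cite{DS16}. Our second result shows that Theorem \ref{thm:Lower} is asymptotically optimal, constant included, among all irregular surfaces of Kodaira dimension zero.

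\begin{thm}\label{thm:Sharp}
For every $\eps>0$,
\[
\nu(X_n)=\frac{\Theta(n)}{36}+O_\eps(n^{1+\eps}).
\]
If $X\not\cong X_n$ has Euler number $n$ and is birational to an abelian or bielliptic surface, then $\nu(X)\le \Theta(n)/54+O_\eps(n^{1+\eps})$.
\end{thm}

In particular, $X_n$ is the only maximizer in this class once $n$ is large. By Mertens' theorem, the maximal order of $\nu(X_n)$ is a constant times $n^3\log\log n$.

One can also count divisors. Call $D\subset X$ a \emph{boundary divisor} if $(X,D)$ is the smooth toroidal compactification of a ball quotient $X\ssm D$. There are at least $\nu(X)$ of these. Our last result makes no assumption on the birational type of $X$.

\begin{thm}\label{thm:General}
Let $X$ be a smooth projective variety of dimension at least two with $N\ge2$ distinct boundary divisors.
\begin{enumerate}
\item $X$ is a surface.
\item $c_1^2(X)\le \frac{3N}{2N-1}\,c_2(X)$. There are examples with equality for $N=2$ and for $N=5$.
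\item Every arithmetic ball quotient with compactification $X$ belongs to one of finitely many commensurability classes, which do not depend on $X$.
\end{enumerate}
\end{thm}

Thus a compactification of positive signature determines its boundary divisor, and this fails in signature zero. By (3), the theorem of Di Cerbo and Stover cannot be strengthened to give arbitrarily many pairwise noncommensurable arithmetic lattices.

It is natural to ask whether $\nu(X)=O(\Theta(c_2(X)))$ for every surface. We do not prove this. When $2c_1^2>3c_2$, part (2) gives the much stronger bound $\nu(X)\le c_1^2/(2c_1^2-3c_2)$. The question remains open for surfaces with $2c_1^2\le3c_2$ that are not birational to an abelian or bielliptic surface.

In \S\ref{sec:Prelim} we recall what we need about toroidal compactifications and show that Hirzebruch's lattice is neat. The three theorems are proved in \S\ref{sec:Lower}, \S\ref{sec:Sharp} and \S\ref{sec:General}, respectively.

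\section{Preliminaries}\label{sec:Prelim}

\subsection{Ball quotients and their boundary divisors}\label{ssec:Ball}

By a \emph{ball quotient} we mean $Y=\B^d/\Gam$, where $\Gam\subset\PU(d,1)$ is a torsion free nonuniform lattice whose parabolic elements are unipotent. Unless stated otherwise, $d=2$. The lattice is \emph{neat} if the eigenvalues of each of its elements in the adjoint representation generate a torsion free subgroup of $\C^*$. Our lower bound uses only neat lattices, while our upper bounds count all ball quotients.

The toroidal compactification $(X,D)$ of $Y$ is smooth and projective, and $D$ is a disjoint union of abelian varieties with anti-ample normal bundles \cite{AMRT, Mok}. The construction is canonical, so isomorphisms of ball quotients extend to their compactifications. The pullback of $D$ to a connected finite \'etale cover of $X$ is again a boundary divisor.

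Let $X$ be a surface, and write $e=c_2(X)$, $K=K_X$ and $L=K+D$. The volume of $Y$ is a universal constant times $e$. Adjunction gives $L\cdot C=0$ for each component $C$ of $D$, and proportionality \cite{Mumford} gives $L^2=3e$. Hence
\begin{equation}\label{eq:k}
k:=-D^2=K\cdot D=3e-K^2
\end{equation}
depends only on $X$. Conversely, a nonempty disjoint union $D$ of smooth elliptic curves is a boundary divisor if $K+D$ is nef and big, is positive on every curve not contained in $D$, and has square $3e$ \cite{TianYau}; see also \cite[\S2]{DS19}.

If $C\not\subset D$ is a smooth curve of genus $g$, then
\begin{equation}\label{eq:Schwarz}
2\,L\cdot C\le 3\,(2g-2+D\cdot C).
\end{equation}
This is a form of relative proportionality \cite[\S2]{DS19}. Indeed, in the metric of holomorphic sectional curvature $-1$ the area of $C\ssm D$ is $\frac{4\pi}3L\cdot C$, and by the Ahlfors--Schwarz lemma it is at most $2\pi(2g-2+\#(C\cap D))$.

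\subsection{Hirzebruch's ball quotient}\label{ssec:Hirz}

Put $\cO=\Z[\rho]$, $\zeta=e^{\pi i/3}$ and $E=\C/\cO$. Let $\cL_H$ be the set of lines in $\C^2$ that pass through a point of $\cO^2$ and are parallel to one of
\begin{equation}\label{eq:Four}
(1,0),\quad(0,1),\quad(1,1),\quad(1,\zeta).
\end{equation}
Any two of these vectors form a basis of $\cO^2$, so the lines meet only at points of $\cO^2$. They descend to four elliptic curves through the origin of $E\times E$. Their proper transforms on the blowup $X_1$ have self-intersection $-1$ and form a boundary divisor $D_H$ \cite{Hirzebruch}. Write $X_1\ssm D_H=\B^2/\Gam_H$. The lattice $\Gam_H$ is arithmetic \cite{Holzapfel}. More precisely, it is conjugate into the Picard modular group $\PU(2,1;\cO)$ of a unimodular Hermitian form over $\cO$ \cite[\S7]{DS18}.

\begin{lem}\label{lem:G}
The group $G_H\subset\GL_2(\cO)$ of matrices permuting the four directions \eqref{eq:Four} has order $72$.
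\end{lem}

\begin{proof}
The kernel of the action on directions consists of the six scalar units. The four directions have cross-ratio $\zeta^{\pm1}$, so their stabilizer in $\mathrm{PGL}_2(\C)$ has order $12$. Each vector in \eqref{eq:Four} is a combination of any two others with unit coefficients. Hence $\GL_2(\cO)$ can carry any ordered triple of these directions to any other, and all $12$ projective transformations lift.
\end{proof}

\begin{lem}\label{lem:Neat}
The lattice $\Gam_H$ is neat.
\end{lem}

\begin{proof}
The kernel of the surjection $\Gam_H\to\pi_1(X_1)=\cO^2$ is normally generated by loops around the components of $D_H$. The cusp groups of the first two components map onto the two factors of $\cO^2$. Thus $\Gam_H$ is generated by unipotent elements. Their unipotent lifts generate a subgroup $\widetilde\Gam$ of $\SU(2,1;\cO)$.

Reduction modulo $1-\rho$ maps $\widetilde\Gam$ to $\mathrm O_3(\mathbb F_3)$, a group of order $48$. It kills the cube roots of unity, so it factors through $\Gam_H$. The image of a cusp group is a $3$-group, and is therefore abelian. Since the components of $D_H$ have self-intersection $-1$, the loop around each is a commutator in its cusp group. So reduction factors through $\pi_1(X_1)$, and its image is an abelian group generated by unipotent matrices. Consequently the characteristic polynomial $P$ of any $g\in\widetilde\Gam$ is congruent to $(x-1)^3$ modulo $1-\rho$.

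Neatness needs to be checked only for loxodromic $g$. Its eigenvalues are $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,1/\bar\lambda,\bar\lambda/\lambda)$ with $|\lambda|>1$, and its adjoint eigenvalues are their ratios.

Suppose $P$ has a root in $\Q(\rho)$. This root is a unit congruent to $1$, hence a cube root of unity, and it must be $\lambda_3$. Multiplying $g$ by a cube root of unity, we may assume $\lambda_3=1$. Then $\lambda$ is real, and the ratios generate the infinite cyclic group $\langle\lambda\rangle$.

Otherwise the Galois group of $P$ contains a $3$-cycle. Consider the group of $a\in\Z^3$ such that $\sum a_j=0$ and $\prod\lambda_j^{a_j}$ is a root of unity. It is stable under cyclic permutation, so it has rank $0$ or $2$. Rank $2$ is impossible because $|\lambda_1/\lambda_2|\ne1$. Hence the ratios generate a free abelian group.
\end{proof}

\section{Proof of Theorem \ref{thm:Lower}}\label{sec:Lower}

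For a subgroup $\Lam\subset\cO^2$ of index $n$, let $X_\Lam$ be the blowup of $\C^2/\Lam$ at the $n$ points of $\cO^2/\Lam$. It is an \'etale cover of $X_1$. The complement $Y_\Lam$ of the pullback $D_\Lam$ of $D_H$ is a ball quotient with compactification $X_\Lam$. Its lattice is a subgroup of $\Gam_H$, so it is neat. We first decide when two of these spaces are isomorphic.

\begin{prop}\label{prop:Isom}
We have $X_\Lam\cong X_{\Lam'}$ if and only if $\Lam'\in\GL_2(\cO)\cdot\Lam$, and $Y_\Lam\cong Y_{\Lam'}$ if and only if $\Lam'\in G_H\cdot\Lam$.
\end{prop}

\begin{proof}
Both conditions are sufficient, since $\GL_2(\cO)$ preserves $\cO^2$ and $G_H$ also preserves $\cL_H$. Conversely, an isomorphism $X_\Lam\to X_{\Lam'}$ preserves the exceptional curves, as there are no other rational curves. It descends to the tori and lifts to a complex affine map $x\mapsto gx+t$ with $g\Lam=\Lam'$. This map preserves $\cO^2$, so $t\in\cO^2$ and $g\in\GL_2(\cO)$. An isomorphism $Y_\Lam\to Y_{\Lam'}$ extends to the compactifications and carries $D_\Lam$ to $D_{\Lam'}$. In that case $g$ also permutes the directions \eqref{eq:Four}.
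\end{proof}

The surface $X_n$ corresponds to $\Lam_n=(\Z+n\rho\Z)\times\cO$. Let $\Omega_n$ be the orbit of $\Lam_n$ under $\GL_2(\cO)$.

\begin{prop}\label{prop:Orbit}
The orbit $\Omega_n$ has exactly $\Theta(n)$ elements.
\end{prop}

\begin{proof}
Define $\psi:\cO\to\Z$ by $\psi(x+y\rho)=y$. The pairing $(a,z)\mapsto\psi(az)$ on $\cO$ has determinant $-1$ in the basis $1,\rho$. Hence each homomorphism $\cO^2\to\Z/n$ is
\[
(z,w)\longmapsto\psi(az+bw)
\]
for a unique row $(a,b)\in(\cO/n)^2$. The row $(1,0)$ gives the kernel $\Lam_n$. Elementary matrices over the finite ring $\cO/n$ act transitively on unimodular rows, and they lift to $\GL_2(\cO)$. So $\Omega_n$ is the set of kernels of unimodular rows.

Two surjections onto $\Z/n$ have the same kernel exactly when they differ by a factor in $(\Z/n)^*$. With $\mathfrak p$ running over primes of $\cO$, we get
\[
|\Omega_n|=\frac{n^4\prod_{\mathfrak p\mid n}(1-\mathrm N\mathfrak p^{-2})}{n\prod_{p\mid n}(1-p^{-1})}.
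\]
This is $\Theta(n)$, because $\prod_{\mathfrak p\mid p}(1-\mathrm N\mathfrak p^{-2})=(1-p^{-2})(1-\chi(p)p^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lower}]
By Proposition \ref{prop:Isom}, the neat ball quotients $Y_\Lam$ with $\Lam\in\Omega_n$ all have compactification $X_n$. Their isomorphism classes correspond to the orbits of $G_H$ on $\Omega_n$. Since $-1$ acts trivially, each orbit has at most $36$ elements by Lemma \ref{lem:G}. Now apply Proposition \ref{prop:Orbit}.
\end{proof}

\section{Proof of Theorem \ref{thm:Sharp}}\label{sec:Sharp}

We must now account for every boundary divisor, whether or not it comes from the construction above. Let $D$ be a boundary divisor on a surface $X$ of Euler number $n$ with minimal model an abelian surface $A=\C^2/\Lam$. By \cite[Thm.\ 1.3]{DS19}, $X$ is the blowup of $A$ at $n$ distinct points, and each exceptional curve meets $D$ transversally in four points (see also \cite{Holzapfel04}). The components of $D$ map to translates $C_j$ of elliptic subgroups of $A$, which meet only at these $n$ points.

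Their preimages form a set $\cL$ of affine lines in $\C^2$. We call any set of lines obtained in this way an \emph{arrangement}, and its intersection points \emph{vertices}. Every vertex lies on exactly four lines, and $(\cL,\Lam)$ determines $(X,D)$. The count requires a rigidity property of arrangements, which we establish first.

Fix a Hermitian metric on $\C^2$. We record the direction of a line by the operator that is $-1$ along the line and $+1$ on its orthogonal complement. This is a unit vector in the three-dimensional Euclidean space of traceless Hermitian operators, with $u\cdot v=\frac12\tr(uv)$. The unitary group induces every rotation of this space. If unit vectors $a,b\in\C^2$ have directions $u,v$, then
\begin{equation}\label{eq:Det}
|\det(a,b)|^2=\tfrac12(1-u\cdot v).
\end{equation}
Call the metric \emph{balanced} for $\cL$ if the four directions at each vertex sum to zero. This is the Dunkl condition of \cite{CHL}. The next proof uses the frame potential inequality, which de Borbon and Panov apply in a similar way to hyperplane arrangements \cite{dBP}.

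\begin{lem}\label{lem:Balanced}
Every arrangement has a balanced metric.
\end{lem}

\begin{proof}
The class of $C_j$ is represented by $\frac i2dl_j\wedge d\bar l_j$, where $l_j$ is a linear form vanishing on the direction of $C_j$. Take the metric $\sum_j|l_j|^2$. Let $u_j$ be the direction of $C_j$, let $w_j=\|l_j\|^2$, and let $V$ be the volume of $A$. The form $|l_j|^2$ corresponds to the operator $\frac12w_j(1+u_j)$, so $\sum w_j=2$ and $\sum w_ju_j=0$. By \eqref{eq:Det},
\[
C_i\cdot C_j=\tfrac V2\,w_iw_j(1-u_i\cdot u_j).
\]
Summing over all ordered pairs gives $12n=2V$.

The symmetric $3\times3$ matrix $M=\sum w_ju_ju_j^{t}$ has trace $2$, so $\tr M^2\ge4/3$. Summing over the $n$ intersection points $p\in A$, we find
\[
\sum_p\Big|\sum_{C_j\ni p}u_j\Big|^2=4n+\sum_{i,j}(C_i\cdot C_j)(u_i\cdot u_j)=4n-\tfrac V2\tr M^2\le0 .
\]
Hence each term on the left vanishes.
\end{proof}

Give $\cL$ a balanced metric. Among pairs of distinct vertices that lie on a common line of $\cL$, those at minimal distance will be called \emph{short}. They exist because the vertex set is discrete and periodic. We use them as in the extremal proofs of Sylvester--Gallai theorems (compare \cite{EPS}).

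\begin{lem}\label{lem:Short}
A short pair $(p,q)$ on a line of direction $\al$ is of one of two types.
\begin{itemize}
\item[\rm(T)] The directions at $p$ form a regular tetrahedron, and the directions at $q$ are the same.
\item[\rm(O)] For some orthonormal basis $\al,\beta,\gamma$, the directions at $p$ are $\pm\al,\pm\beta$ and those at $q$ are $\pm\al,\pm\gamma$.
\end{itemize}
In particular, $\al$ and the directions at $p$ determine the type and the directions at $q$.
\end{lem}

\begin{proof}
Let $\beta_1,\beta_2,\beta_3$ be the other directions at $p$, and $\gamma_1,\gamma_2,\gamma_3$ those at $q$. If $\beta_i\ne\gamma_j$, the corresponding lines meet at a vertex $r\neq p,q$. By \eqref{eq:Det},
\begin{equation}\label{eq:Sines}
\frac{|r-p|^2}{|q-p|^2}=\frac{1-\al\cdot\gamma_j}{1-\beta_i\cdot\gamma_j},\qquad
\frac{|r-q|^2}{|q-p|^2}=\frac{1-\al\cdot\beta_i}{1-\beta_i\cdot\gamma_j}.
\end{equation}
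Minimality gives $\beta_i\cdot\gamma_j\ge\max(\al\cdot\beta_i,\al\cdot\gamma_j)$. This also holds when $\beta_i=\gamma_j$.

Let $b$ be the largest of the six numbers $\al\cdot\beta_i$, $\al\cdot\gamma_j$. By symmetry assume $b=\al\cdot\beta_1$. Since $\sum\al\cdot\beta_i=\sum\al\cdot\gamma_j=-1$, we have $b\ge-1/3$. The four numbers $x_0=\beta_1\cdot\al$ and $x_j=\beta_1\cdot\gamma_j$ are at least $b$ and sum to zero. Thus $b\le0$ and
\begin{equation}\label{eq:Squares}
\sum_{j=0}^3x_j^2=\sum_{j=0}^3(x_j-b)^2-4b^2\le(-4b)^2-4b^2=12b^2 .
\end{equation}

Put $g_j=\al+\gamma_j$ for $j=1,2,3$. The relation $\al+\sum\gamma_j=0$ gives $\gamma_1\cdot\gamma_2=\al\cdot\gamma_3$ and its permutations, so the $g_j$ are pairwise orthogonal. It also gives
\[
\sum_{j=0}^3x_j^2=\sum_{j=1}^3(\beta_1\cdot g_j)^2,\qquad |g_1|^2=-2(\al\cdot\gamma_2+\al\cdot\gamma_3)\ge-4b,
\]
and likewise $|g_2|^2,|g_3|^2\ge-4b$.

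Suppose $b<0$. Then the $g_j$ form an orthogonal basis, so $\sum x_j^2\ge-4b$. With \eqref{eq:Squares} this forces $b=-1/3$. All six numbers are then $-1/3$, and both quadruples are regular tetrahedra. Equality holds in \eqref{eq:Squares}, so some $x_j$ equals $-3b=1$, that is, $\beta_1$ is one of the $\gamma_j$. The same applies to $\beta_2$ and $\beta_3$. This is type (T).

Suppose $b=0$. Then all $x_j$ vanish, so the three orthogonal vectors $g_j$ lie in the plane $\beta_1^\perp$. One of them is zero, say $\gamma_3=-\al$. Then $\gamma_2=-\gamma_1$, and $\al\cdot\gamma_1=0$ by the definition of $b$. Exchanging the roles of $p$ and $q$ shows that the directions at $p$ also form two antipodal pairs. This is type (O).
\end{proof}

\begin{lem}\label{lem:Line}
Let $(p,q)$ be short, and let $R=\Z[\rho]$ in type {\rm(T)} and $R=\Z[i]$ in type {\rm(O)}. The set of vertices on the line $pq$ is $p+R(q-p)$.
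\end{lem}

\begin{proof}
Choose orthogonal, suitably scaled coordinates with $p=0$ and $q=(1,0)$. In type (T) we can arrange that the other three directions are spanned by $(s,1)$ with $s^3=1$. In type (O) we can arrange that $\pm\beta$ are spanned by $(\pm1,1)$ and $\pm\gamma$ by $(\pm i,1)$. Put $t=\rho$ or $t=i$, respectively.

The line through $p$ parallel to $(1,1)$ meets the line through $q$ parallel to $(t,1)$ at the vertex $r=(1,1)/(1-t)$. By \eqref{eq:Sines}, the pair $(p,r)$ is short. By Lemma \ref{lem:Short}, the line through $r$ parallel to $(\bar t,1)$ belongs to $\cL$. It meets $pq$ at $(-\bar t,0)$, which therefore forms a short pair with $p$.

Since $-\bar t$ generates $R^*$, repeating this step at either end of each new short pair shows that all points of $p+R(q-p)$ are vertices. Every point of the line is at distance less than $|q-p|$ from one of them, so there are no others.
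\end{proof}

For an arrangement $\cL$, let $T$ be the group of translations preserving $\cL$, and $G$ the group of linear parts of the complex affine maps preserving $\cL$. The group $T$ is a lattice, since it contains $\Lam$ and preserves the vertex set. The group $G$ is finite: it permutes the finitely many directions, and the kernel of that action consists of scalars preserving $T$.

\begin{prop}\label{prop:Rigid}
An arrangement with a short pair of type {\rm(T)} is affinely equivalent to $\cL_H$. Any two arrangements with short pairs of type {\rm(O)} are affinely equivalent. For these, $T$ has at least three orbits on the vertices, $-1\in G$, and $|G|\ge24$.
\end{prop}

\begin{proof}
Suppose that two arrangements have a common balanced metric, a common short pair $(p,q)$, and the same lines through $p$. By Lemma \ref{lem:Line} they have the same vertices on $pq$. These vertices are joined to $p$ by chains of short pairs, so by Lemma \ref{lem:Short} the lines through them agree. Thus the arrangements have the same lines not parallel to $pq$. The short pair $(p,r)$ in the proof of Lemma \ref{lem:Line} is also common to both, so they have the same lines not parallel to $pr$. Hence they coincide.

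Given two short pairs of the same type, there is a complex similarity carrying one to the other and matching the lines through their first points. By the previous paragraph it carries one arrangement to the other. The short pairs of $\cL_H$ have type (T), since all its vertices have the same directions. This proves the first two assertions.

Now let $(p,q)$ have type (O). Let $r$ be the intersection of a line of direction $\pm\beta$ through $p$ with a line of direction $\pm\gamma$ through $q$. By \eqref{eq:Sines}, both $(p,r)$ and $(q,r)$ are short. The directions at $r$ are $\pm\beta,\pm\gamma$, so $p,q,r$ lie in different orbits of $T$. Varying the signs, and repeating the construction with $(p,r)$ in place of $(p,q)$, we get short pairs of type (O) in all six directions $\pm\al,\pm\beta,\pm\gamma$. These directions therefore lie in one orbit of $G$. Finally, multiplication by $i$ about $p$ preserves the lines through $p$ and carries $(p,q)$ to a short pair, so it preserves the arrangement. Hence $|G|\ge6\cdot4$.
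\end{proof}

Type (O) occurs in Holzapfel's Gaussian example \cite{Holzapfel04}. The next lemma controls our error terms.

\begin{lem}\label{lem:Invariant}
Let $g\ne\pm1$ be a complex linear map of finite order preserving a lattice $T\subset\C^2$. The number of $g$-invariant subgroups of index $n$ in $T$ is $O_\eps(n^{1+\eps})$.
\end{lem}

\begin{proof}
Replacing $g$ by a power, we may assume that $g^2=-1$ or that $g\ne-1$ has prime order $\ell$. If $1$ is not an eigenvalue, then $T$ is a free module of rank at most two over $\Z[g]$, which is $\Z[i]$, $\Z[\rho]$ or $\Z[e^{2\pi i/5}]$. By Hermite normal form, the number of submodules of index $n$ is at most $\sum\mathrm N\mathfrak b$, summed over pairs of ideals with $\mathrm N\mathfrak a\,\mathrm N\mathfrak b=n$. This is $O_\eps(n^{1+\eps})$.

Otherwise the two eigenlines meet $T$ in subgroups $T_1,T_2$ of rank two. For an invariant $\Lam$, put $M_j=\Lam\cap T_j$. Then $\ell\Lam\subset M_1\oplus M_2\subset\Lam$. Hence $(M_1,M_2)$ determines $\Lam$ up to boundedly many choices, and the indices $n_j=[T_j:M_j]$ satisfy $n_1n_2\mid\ell^4n$. With $\sigma$ the divisor sum, the number of pairs is at most
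\[
\sum_{n_1n_2\mid\ell^4n}\sigma(n_1)\sigma(n_2)=O_\eps(n^{1+\eps}).\qedhere
\]
\end{proof}

Let $a(m)$ be the number of subgroups of index $m$ in $\Z^4$.

\begin{lem}\label{lem:Compare}
If $s\ge3$ divides $n$, then $a(n/s)\le\frac29\Theta(n)$. Every orbit $\Omega\ne\Omega_n$ of $\GL_2(\cO)$ on the subgroups of index $n$ in $\cO^2$ has at most $\frac23\Theta(n)$ elements.
\end{lem}

\begin{proof}
Hermite normal form gives
\[
a(m)=\sum_{m_0m_1m_2m_3=m}m_1m_2^2m_3^3\ \le\ B(m):=m^3\prod_{p\mid m}\prod_{j=1}^3(1-p^{-j})^{-1}.
\]
We have $B(n)=\Theta(n)\prod_{p\mid n}\kappa_p$, where
\[
\kappa_p^{-1}=(1-p^{-2})^2(1-p^{-3})(1-\chi(p)p^{-2}).
\]
In terms of the Riemann zeta function, $\prod_{p\mid n}\kappa_p\le\zeta_\Q(2)^3\zeta_\Q(3)<6$. Thus $a(n/s)\le B(n)/27\le\frac29\Theta(n)$.

Next, $\kappa_2=512/315$ and $\kappa_p\le(9/8)^3(27/26)$ for $p\ge3$. So $\kappa_p<5/3$ for all $p$, and the second claim follows from Proposition \ref{prop:Orbit} when $n$ is a prime power.

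In general, send $\Lam$ to the tuple of subgroups $\Lam+p^j\cO^2$, where $p^j$ exactly divides $n$. This is an equivariant bijection onto the tuples of subgroups of indices $p^j$. It maps $\Omega_n$ into $\prod\Omega_{p^j}$, and onto it because $\Theta$ is multiplicative. Any other orbit therefore lies in a product of orbits in which some factor differs from $\Omega_{p^j}$. The claim follows from the prime power case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sharp}]
By Proposition \ref{prop:Rigid}, we may always take $\cL$ to be one of two fixed arrangements. In both cases $-1\in G$. Burnside's lemma and Lemma \ref{lem:Invariant} show that any $G$-stable set $\Omega$ of subgroups of $T$, all of the same index $m\le n$, satisfies
\begin{equation}\label{eq:Burnside}
|\Omega/G|=\frac{2|\Omega|}{|G|}+O_\eps(n^{1+\eps}).
\end{equation}

First let $X$ have Euler number $n$ and abelian minimal model $A$. A boundary divisor of type (T) makes $A$ isogenous to $E\times E$. By Lemma \ref{lem:Line}, one of type (O) gives an elliptic curve on $A$ isogenous to $\C/\Z[i]$. So all boundary divisors on $X$ have the same type.

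In type (T), every realization of $X$ is some $Y_\Lam$. By Proposition \ref{prop:Isom}, $\nu(X)=|\Omega/G_H|$ for a single orbit $\Omega$ of $\GL_2(\cO)$, and $\Omega=\Omega_n$ exactly when $X\cong X_n$. Formula \eqref{eq:Burnside} now gives the asymptotics of $\nu(X_n)$. For $X\not\cong X_n$, Lemma \ref{lem:Compare} bounds the main term by $\frac1{36}\cdot\frac23\Theta(n)=\Theta(n)/54$.

In type (O), a realization is determined by the $G$-orbit of a subgroup $\Lam\subset T$. Its index is $n/s$, where $s\ge3$ is the number of orbits of $T$ on vertices. The main term in \eqref{eq:Burnside} is at most $\frac1{12}\cdot\frac29\Theta(n)=\Theta(n)/54$.

Finally, let $X$ have bielliptic minimal model $\C^2/\Pi$, and let $\Lam$ be the group of translations in $\Pi$. By the theorem of Bagnera and de Franchis \cite[Ch.\ VI]{Beauville}, $\Pi/\Lam$ is cyclic of order $d\in\{2,3,4,6\}$, generated by a map $x\mapsto gx+t$ whose linear part has eigenvalues $1$ and a primitive $d$th root of unity. A boundary divisor on $X$ pulls back to the \'etale cover with minimal model $\C^2/\Lam$. So it gives an arrangement $\cL$ preserved by $\Pi$, and $(\cL,\Pi)$ determines the ball quotient.

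There are boundedly many choices for $\cL$ and $g\in G$. The subgroup $\Lam\subset T$ is $g$-invariant of index $dn$ or $dn/s$, which leaves $O_\eps(n^{1+\eps})$ choices by Lemma \ref{lem:Invariant}. Fix these data and put $S=1+g+\dots+g^{d-1}$. The vector $t$ lies in a fixed coset of $T$ and satisfies $St\in\Lam$. It matters only modulo $\Lam$, and conjugation by $T$ changes it by an arbitrary element of $(1-g)T$. So the remaining choices number at most the order of $\ker S/\operatorname{image}(1-g)$, computed on $T/\Lam$. This group is generated by four elements and killed by $d$, so its order is at most $6^4$. Hence $\nu(X)=O_\eps(n^{1+\eps})$.
\end{proof}

\section{Proof of Theorem \ref{thm:General}}\label{sec:General}

We keep the notation $e$, $K$, $k$ of \S\ref{ssec:Ball}. The main point is that distinct boundary divisors are numerically far apart.

\begin{prop}\label{prop:Apart}
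If $D\ne D'$ are boundary divisors on a surface $X$, then $k\ge e$ and $D\cdot D'\ge K^2$.
\end{prop}

\begin{proof}
Write $D=D_0+F$ and $D'=D_0+F'$, where $D_0$ is the sum of the common components. Then $D_0$ is disjoint from $F$ and $F'$. By \eqref{eq:k}, $F^2=F'^2=-f$ for some $0<f\le k$, and $K\cdot F'=f$ by adjunction. Write $F\cdot F'=mf$ and $L=K+D$, so that $L\cdot F'=(m+1)f$. Summing \eqref{eq:Schwarz} over the components of $F'$ gives $2(m+1)f\le3mf$. Thus $m\ge2$.

The class $Z=F'+mF$ has $Z^2=(m^2-1)f$ and $L\cdot Z=(m+1)f$. The Hodge index inequality $L^2Z^2\le(L\cdot Z)^2$ yields
\[
f\ \ge\ 3e\,\frac{m-1}{m+1}\ \ge\ e .
\]
Hence $k\ge e$. Moreover,
\[
-2k-2D\cdot D'=(F-F')^2=-2(m+1)f\le-6e,
\]
so $D\cdot D'\ge3e-k=K^2$.
\end{proof}

Up to conjugacy, a nonuniform arithmetic lattice in $\PU(2,1)$ is commensurable with the image of $\SU(2,1;\cO_\Delta)$, where $\cO_\Delta$ is the ring of integers of an imaginary quadratic field of discriminant $-\Delta$ \cite[\S3]{Stover}. The next proposition shows that the inequality $k\ge e$ bounds $\Delta$.

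\begin{prop}\label{prop:Disc}
There is an absolute constant $c>0$ such that every arithmetic ball quotient of dimension two satisfies $e\ge c\,\Delta^{1/4}k$.
\end{prop}

\begin{proof}
Lift the unipotent elements of $\Gam$ to unipotent matrices. Each has a power in $\SU(2,1;\cO_\Delta)$, so taking logarithms shows that its entries lie in $\Q(\sqrt{-\Delta})$. A product of such matrices also has a power in $\SU(2,1;\cO_\Delta)$, so its eigenvalues are algebraic integers. Its trace therefore lies in $\cO_\Delta$.

For a parabolic fixed point $\xi$, the center of the stabilizer $\Gam_\xi$ has a unique generator of the form $U_\xi(x)=x+i\langle x,v_\xi\rangle v_\xi$. The null vector $v_\xi$ is unique up to a scalar of modulus one. The sets
\[
W_\xi=\big\{[x]\in\B^2:\ |\langle x,v_\xi\rangle|<|\langle x,v_\eta\rangle|\ \text{ for all }\eta\ne\xi\big\}
\]
are disjoint and are permuted by $\Gam$. We bound the volume of $W_\xi/\Gam_\xi$ from below.

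We use the Siegel model \cite{Goldman}. Choose coordinates with $\langle x,y\rangle=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$ and $v_\xi=(1,0,0)$. The ball consists of the points $x=(\tau,z,1)$ with $u:=-2\re\tau-|z|^2>0$. Its volume form is an absolute constant times $u^{-3}\,du\,d(\im\tau)\,dA(z)$, and $U_\xi$ is $\tau\mapsto\tau+i$. The group $\Gam_\xi$ acts on $z$ by a lattice of translations. The commutator of elements translating by $a$ and $b$ is $U_\xi^{\pm2\im(\bar ab)}$. So this lattice has coarea $-C_\xi^2/2$, where $C_\xi$ is the corresponding boundary curve.

For $\eta\ne\xi$, write $v_\eta=d_\eta(\tau_\eta,z_\eta,1)$ with $d_\eta>0$. Using $2\re\tau_\eta=-|z_\eta|^2$, one computes
\begin{align*}
-\re\langle x,v_\eta\rangle&=\tfrac12d_\eta\big(u+|z-z_\eta|^2\big),\\
\tr(U_\xi U_\eta)&=3-d_\eta^2,\\
|\im\tr(U_\xi U_\eta U_{\eta'})|&=\tfrac12d_\eta^2d_{\eta'}^2|z_\eta-z_{\eta'}|^2 .
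\end{align*}
Since both traces lie in $\cO_\Delta$, we have $d_\eta\ge1$, and $d_\eta^2d_{\eta'}^2|z_\eta-z_{\eta'}|^2\ge\sqrt\Delta$ whenever $z_\eta\ne z_{\eta'}$.

Put $u_0=4\Delta^{-1/8}$ and $P=\{z_\eta: d_\eta<2/u_0\}$. Distinct points of $P$ are at distance at least $4$. If a point with $u>u_0$ lies outside $W_\xi$, then $d_\eta(u+|z-z_\eta|^2)\le2$ for some $\eta$, so $z$ is within $\sqrt2$ of $P$. The open discs of radius $2$ about the points of $P$ are disjoint, so those of radius $\sqrt2$ cover at most half of the torus $\C/\Gam_\xi$. Hence $W_\xi/\Gam_\xi$ has volume at least an absolute constant times $-C_\xi^2/u_0^2$. Summing over the cusps proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:General}]
(1) Suppose $\dim X\ge3$, and let $C$ and $C'$ be components of boundary divisors $D$ and $D'$. If they are distinct and meet, then $C\cap C'$ contains a curve $Z$. The normal bundle of $C$ is anti-ample, so $C\cdot Z<0$. But $C|_{C'}$ is an effective divisor on an abelian variety and hence nef, a contradiction. So $C'$ is either a component of $D$ or disjoint from $D$. The latter is impossible, because a ball quotient contains no abelian variety of positive dimension. By symmetry $D=D'$.

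(2) Let $D_1,\dots,D_N$ be distinct boundary divisors, with sum $\Sigma$. We may assume $K^2>0$. Proposition \ref{prop:Apart} gives $\Sigma^2\ge-Nk+N(N-1)K^2$. The Hodge index theorem gives $K^2\,\Sigma^2\le N^2k^2$. Together they yield
\[
\big((N-1)K^2-Nk\big)(K^2+k)\le0 .
\]
Since $K^2+k=3e>0$, this says $(2N-1)K^2\le3Ne$.

For equality with $N=5$, take the Fano surface of the Fermat cubic threefold. It has $c_1^2=45$ and $c_2=27$, and Roulleau found five boundary divisors on it, each consisting of twelve elliptic curves \cite{Roulleau}.

For $N=2$, let $\Lam=2\cO^2$, and let $Q$ be the sum of the $16$ exceptional curves on $X_\Lam$. Hirzebruch \cite{Hirzebruch} constructs a smooth Galois cover $\pi:X\to X_\Lam$ of degree $8$, branched to order two exactly along $D_\Lam$. It has $c_1^2=256$ and $c_2=128$, and the reduced preimage $D$ of $D_\Lam$ is a boundary divisor.

Each exceptional curve contains four branch points, so $D'=\pi^*Q$ is a disjoint union of smooth elliptic curves. We have $K=D+D'$, with $D^2=D'^2=-128$ and $D\cdot D'=256$. Thus
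\[
K+D'=\pi^*\big(\tfrac12D_\Lam+2Q\big)
\]
has square $384=3c_2$. It has degree zero on the components of $D'$ and positive degree on those of $D$. It is positive on every other curve, because every curve on $X_\Lam$ meets $D_\Lam+Q$. By the criterion in \S\ref{ssec:Ball}, $D'$ is a second boundary divisor.

(3) Propositions \ref{prop:Apart} and \ref{prop:Disc} give $\Delta\le c^{-4}$ for any arithmetic realization of $X$, and $\Delta$ determines the commensurability class.
\end{proof}

\end{document}
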